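\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ds}{\langle \nabla \rangle^{s}}

\begin{document}
\title{A short proof of global well-posedness and scattering for radial Schr{\"o}dinger equations with algebraic nonlinearity when $d = 2, 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that the defocusing cubic Schr{\"o}dinger equation on $\R^{3}$, and the defocusing equations with nonlinearity $|u|^{2k} u$, $k \geq 2$, on $\R^{2}$, are globally well-posed and scattering for radial data in $H^{s}$, $s > s_{c}$. The proof pairs the potential energy with one radial Strichartz estimate, and covers all of these equations at once.

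\section{Introduction}
This note concerns the cubic problem in three dimensions,
\begin{equation}\label{eq3}
(i \partial_{t} + \Delta) u = |u|^{2} u, \qquad u(0) = u_{0} \in H^{s}(\R^{3}),
\end{equation}
and, for integers $k \geq 2$, the planar problems
\begin{equation}\label{eq2}
(i \partial_{t} + \Delta) u = |u|^{2k} u, \qquad u(0) = u_{0} \in H^{s}(\R^{2}).
\end{equation}
The data are always radial. We write the nonlinearity as $F(u) = |u|^{p} u$, so that $(d, p)$ is $(3, 2)$ or $(2, 2k)$.

The dilation $u \mapsto \lambda^{2/p} u(\lambda^{2} t, \lambda x)$ takes solutions to solutions. It preserves the $\dot{H}^{s_{c}}$ norm of the data and the $L_{t,x}^{n}$ norm of the solution, where
\begin{equation}
s_{c} = \frac{d}{2} - \frac{2}{p}, \qquad n = \frac{p(d + 2)}{2}.
\end{equation}
Thus $(s_{c}, n) = (\frac{1}{2}, 5)$ for \eqref{eq3} and $(s_{c}, n) = (1 - \frac{1}{k}, 4k)$ for \eqref{eq2}.

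\begin{definition}[Well-posedness]
A solution on an interval $J \ni 0$ is a function $u \in C(J; H^{s}) \cap L_{\mathrm{loc}}^{n}(J; L^{n})$ such that
\begin{equation}\label{duhamel}
u(t) = e^{it \Delta} u_{0} - i \int_{0}^{t} e^{i(t - t') \Delta} F(u(t')) \, dt'.
\end{equation}
The problem is globally well-posed for a set of data in $H^{s}$ if each datum in the set has exactly one solution on $\R$, and $u_{0} \mapsto u$ is continuous into $C(J; H^{s}) \cap L^{n}(J \times \R^{d})$ for every compact $J$.
\end{definition}

\begin{definition}[Scattering]
The problem is scattering for this set if, in addition, there are $u_{\pm} \in H^{s}$, depending continuously on $u_{0}$, with $\| u(t) - e^{it \Delta} u_{\pm} \|_{H^{s}} \to 0$ as $t \to \pm \infty$.
\end{definition}

\noindent Local well-posedness for $s \geq s_{c}$ is due to Cazenave and Weissler \cite{CW}. As in that theory, uniqueness refers to a class with a locally finite space-time norm. We give a new proof of the following results of Dodson \cite[Theorems 1.2 and 1.4]{D}.

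\begin{theorem}\label{main3}
If $s > \frac{1}{2}$, then \eqref{eq3} is globally well-posed and scattering for radial data in $H^{s}(\R^{3})$.
\end{theorem}

\begin{theorem}\label{main2}
If $k \geq 2$ and $s > 1 - \frac{1}{k}$, then \eqref{eq2} is globally well-posed and scattering for radial data in $H^{s}(\R^{2})$.
\end{theorem}

\noindent The proof also bounds $u$ in $L_{t}^{\infty} H_{x}^{s} \cap L_{t,x}^{n}(\R \times \R^{d})$ in terms of $\| u_{0} \|_{H^{s}}$, and shows that $u$ and $u_{\pm}$ are Lipschitz functions of $u_{0}$ on bounded sets.\medskip

\noindent \textbf{Remark:} When $k = 1$, \eqref{eq2} is mass-critical, and radial scattering is a theorem of Killip, Tao, and Visan \cite{KTV}, which \cite{D} quotes. A separate result, \cite[Theorem 1.3]{D}, concerns the size of mass-critical solutions with weighted data. We do not discuss that equation.\medskip

\noindent \textbf{Remark:} The radial assumption was recently removed by Su and Zhao \cite{SZ} for \eqref{eq3} and by Wang \cite{W} for \eqref{eq2}. These stronger theorems rest on long time bilinear estimates, derived from frequency-localized interaction identities with nonlinear error terms. The argument here needs no such identities, but it does need the symmetry.

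\subsection{Method of proof}
Put $m = p + 2$. Smooth solutions conserve the $L^{2}$ norm and the energy
\begin{equation}
E(u) = \frac{1}{2} \int |\nabla u|^{2} \, dx + \frac{1}{m} \int |u|^{m} \, dx,
\end{equation}
but the energy may be infinite when $s < 1$. For \eqref{eq3}, Bourgain \cite{B} split the data in frequency and obtained global solutions for $s > \frac{11}{13}$, and radial scattering for $s > \frac{5}{7}$. The I-method of \cite{CKSTT1} follows the energy of a smoothed solution $Iu$ instead. With the interaction Morawetz estimate it gave scattering for \eqref{eq3} when $s > \frac{4}{5}$ \cite{CKSTT2}, later improved in \cite{D1} and \cite{Su}, and for \eqref{eq2} when $s > 1 - \frac{1}{4k - 3}$ \cite{CGT}.

We keep the plan by which \cite{D} reached $s > s_{c}$. One assumes an energy bound for the frequencies below $N$. The Morawetz estimate then gives space-time bounds that lose a power of $N$. A long time Strichartz estimate, a tool originating in \cite{D2}, removes this loss at frequencies $\gtrsim N$, and that is enough to recover the energy bound.

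In \cite{D} the main high-low interaction is cut into spatial annuli and estimated by local smoothing and the radial Sobolev inequality. The other interactions are estimated in various Strichartz norms, and $U_{\Delta}^{2}$ spaces carry both kinds of estimate. A local theory for $Iu$ starts an induction on frequency, and the two dimensions are treated separately.

Our observation is that every interaction can be estimated in $L_{x}^{m}$, the space of the potential energy, by H{\"o}lder's inequality. Here is the idea for \eqref{eq3}, ignoring an endpoint in time. On radial functions of frequency $K$, the Duhamel operator maps $L_{t}^{2} L_{x}^{4/3}$ to $L_{t}^{2} L_{x}^{4}$ with norm $O(K^{-1/2})$. If $E(w) \leq N^{2 - 2s}$, then multiplication by $|w|^{2}$ maps $L_{t}^{2} L_{x}^{4}$ back to $L_{t}^{2} L_{x}^{4/3}$ with norm $O(N^{1 - s})$. At $K \sim N$ the composition is small exactly when $s > \frac{1}{2}$.

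As a result we need no $U_{\Delta}^{2}$ spaces, no spatial decomposition of the nonlinearity, no endpoint Strichartz estimate, and no $I$-operator with its product rule and local theory. The induction on frequency reduces to one inequality for a weighted supremum.

The individual devices are known. The radial Strichartz estimates are due to Shao \cite{Shao} and Guo and Wang \cite{GW}, and were used for high-low interactions in, for example, \cite{GK}. We expand $F(u)$ in Meyer's telescoping series \cite{Meyer}, and our weight is in the spirit of Tao's frequency envelopes \cite{TaoWM}. The energy of a Littlewood-Paley truncation also appears in the modified energy of \cite{W}.\medskip

Section 2 collects the linear estimates, and $\S 3$ sets up the bootstrap. The long time Strichartz estimate is proved in $\S 4$. In $\S 5$ we bound the energy increment and finish the proof.

We write $\| f \|_{a}$ for the norm of $L^{a}(\R^{d})$, and $\| u \|_{a,b}$ for that of $L_{t}^{a} L_{x}^{b}$ on the time interval under discussion. The dual exponent of $a$ is $a'$. The letters $K, L, M, N, R$ denote powers of two that are at least one.

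\section{Linear estimates}
Everything in this section is known.

\subsection{Sobolev spaces}
Fix a smooth radial function $0 \leq \psi \leq 1$, equal to $1$ for $|\xi| \leq 1$ and to $0$ for $|\xi| \geq 2$. Let $P_{\leq M}$ have symbol $\psi(\xi / M)$, and set
\[
f_{\leq M} = P_{\leq M} f, \qquad f_{> M} = f - f_{\leq M}, \qquad f_{M} = P_{M} f = f_{\leq M} - f_{\leq M/2}.
\]
These operators preserve radial symmetry and are uniformly bounded on every $L^{a}$. If $\hat{f}$ is supported in $|\xi| \leq 2M$, Bernstein's inequalities state that
\begin{equation}
\| f \|_{b} \lesssim M^{\frac{d}{a} - \frac{d}{b}} \| f \|_{a}, \qquad \| \Delta f \|_{a} \lesssim M^{2} \| f \|_{a}, \qquad 1 \leq a \leq b \leq \infty.
\end{equation}
For $s_{c} \leq \tau \leq 1$ we have
\begin{equation}\label{sob}
E(f_{\leq M}) \lesssim M^{2 - 2 \tau} \big( \| f \|_{H^{\tau}}^{2} + \| f \|_{H^{\tau}}^{m} \big).
\end{equation}
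For the gradient term this is Plancherel's theorem. For the potential term use the embedding $H^{\alpha} \subset L^{m}$, $\alpha = \frac{dp}{2m}$, and the identity $m(\alpha - \tau) = 2 - 2\tau - p(\tau - s_{c})$.

Fix a number $c = 2^{-j} \leq \frac{1}{16 m}$. Since Fourier supports add under multiplication,
\begin{equation}\label{support}
\begin{gathered}
\text{a product of at most $p + 1$ functions with Fourier support in $|\xi| \leq 2cK$} \\
\text{has Fourier support in $|\xi| \leq K/8$.}
\end{gathered}
\end{equation}
This applies to $F$, which is a monomial in $u$ and $\bar{u}$.

\subsection{Strichartz estimates}
The estimates of this subsection are used only at the very end, to pass from an $L_{t,x}^{n}$ bound to scattering. Let $s > s_{c}$ and $r = \frac{2(d + 2)}{d}$. On an interval $J \ni t_{0}$ put
\[
\| v \|_{Y(J)} = \| \Ds v \|_{r,r} + \| v \|_{n,n}, \qquad \| v \|_{X(J)} = \| v \|_{L_{t}^{\infty} H_{x}^{s}} + \| v \|_{Y(J)}.
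\]
The non-endpoint Strichartz estimates \cite[Theorem 2.3]{Tao} and Sobolev embedding show that a solution of $(i \partial_{t} + \Delta) v = G$ obeys
\begin{equation}\label{str}
\| v \|_{r,r} \lesssim \| v(t_{0}) \|_{2} + \| G \|_{r',r'}, \qquad \| v \|_{X(J)} \lesssim \| v(t_{0}) \|_{H^{s}} + \| \Ds G \|_{r',r'}.
\end{equation}
Since $\frac{1}{r'} = \frac{1}{r} + \frac{p}{n}$, the fractional product rule \cite{GO} gives
\begin{align}
\| \Ds F(u) \|_{r',r'} &\lesssim \| u \|_{n,n}^{p} \| u \|_{Y(J)}, \label{prod1} \\
\| \Ds (F(u) - F(v)) \|_{r',r'} &\lesssim (\| u \|_{Y(J)} + \| v \|_{Y(J)})^{p} \| u - v \|_{Y(J)}. \label{prod2}
\end{align}

\subsection{Radial Strichartz estimates}
Symmetry enters only through the next theorem. Recall that $m = 4$ if $d = 3$, and $m \geq 6$ if $d = 2$.

\begin{theorem}\label{radial}
Let $2 < q < \infty$ and $\gamma = \frac{2}{q} + \frac{d}{m} - \frac{d}{2}$. If $v$ is radial and $(i \partial_{t} + \Delta) v = G$ on $[0, T]$, then, uniformly in $K$ and $T$,
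\begin{equation}
\| v_{K} \|_{\infty, 2} + K^{\gamma} \| v_{K} \|_{q,m} \lesssim \| v_{K}(0) \|_{2} + K^{-\gamma} \| G_{K} \|_{q',m'}.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} By scaling take $K = 1$. It suffices to show that
\begin{equation}\label{hom}
\| e^{it \Delta} f \|_{L_{t}^{q} L_{x}^{m}(\R \times \R^{d})} \lesssim \| f \|_{2}
\end{equation}
for radial $f$ with Fourier support in $\frac{1}{2} \leq |\xi| \leq 2$. Indeed, duality then bounds $\int_{0}^{t} e^{-it' \Delta} G_{1} \, dt'$ in $L^{2}$, and hence $\int_{0}^{T} e^{i(t - t') \Delta} G_{1} \, dt'$ in $L_{t}^{q} L_{x}^{m}$. Because $q' < q$, the Christ-Kiselev lemma \cite{CK} allows the last integral to be restricted to $t' < t$.

Estimate \eqref{hom} is a case of \cite[Theorem 1.5(b)]{GW}, which covers $q \geq 2$ and $\frac{2}{q} + \frac{2d - 1}{m} < d - \frac{1}{2}$. For completeness we include a proof along the usual lines. Let $\| f \|_{2} = 1$ and $h = e^{it \Delta} f$. In polar coordinates,
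\[
h(t,x) = \int e^{-it \eta^{2}} \Phi(\eta |x|) \chi(\eta) g(\eta) \, d\eta, \qquad \| g \|_{L^{2}(\R)} \lesssim 1.
\]
Here $\chi \in C_{0}^{\infty}(\frac{1}{4}, 4)$ is a fixed real cutoff and $\Phi$ is the Fourier transform of the measure on the unit sphere. It is real, and $\Phi(y) = \sum_{\pm} e^{\pm iy} a_{\pm}(y)$ with $|a_{\pm}^{(j)}(y)| \lesssim_{j} (1 + y)^{-\frac{d - 1}{2} - j}$ for $y \geq 0$; see \cite[Chapter VIII]{Stein}.

Let $\Omega_{1} = \{ |x| < 2 \}$, and $\Omega_{R} = \{ R \leq |x| < 2R \}$ for $R \geq 2$. For $x \in \Omega_{R}$, Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality bound the $L_{t}^{2}$ and $L_{t}^{\infty}$ norms of $h(\cdot, x)$ by $C R^{-\frac{d - 1}{2}}$. Since also $\| h(t) \|_{2} = 1$,
\begin{equation}\label{annulus}
\| h \|_{L_{t}^{2} L_{x}^{2}(\Omega_{R})} \lesssim R^{\frac{1}{2}}, \qquad \| h \|_{L_{t}^{\infty} L_{x}^{m}(\Omega_{R})} \lesssim R^{-\frac{d - 1}{2}(1 - \frac{2}{m})}.
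\end{equation}
The map $g \mapsto h$ composed with its adjoint has kernel $\mathcal{K}(t - t', x, x')$, where
\[
\mathcal{K}(t, x, x') = \int e^{-it \eta^{2}} \Phi(\eta |x|) \Phi(\eta |x'|) \chi(\eta)^{2} \, d\eta.
\]
For $x, x' \in \Omega_{R}$ this is a sum of four integrals with phases $-t \eta^{2} + \eta(\pm |x| \pm |x'|)$ and amplitudes of $C^{2}$ norm $O(R^{1 - d})$. Van der Corput's lemma gives $|\mathcal{K}| \lesssim R^{1 - d} |t|^{-1/2}$. When $|t| \geq 16 R$, two integrations by parts give $|\mathcal{K}| \lesssim R^{1 - d} |t|^{-2}$. So $\int \sup_{x, x' \in \Omega_{R}} |\mathcal{K}| \, dt \lesssim R^{\frac{3}{2} - d}$, and Young's inequality in $t$ yields $\| h \|_{L_{t}^{2} L_{x}^{\infty}(\Omega_{R})} \lesssim R^{\frac{3}{4} - \frac{d}{2}}$. With the first bound in \eqref{annulus},
\[
\| h \|_{L_{t}^{2} L_{x}^{m}(\Omega_{R})} \lesssim R^{\frac{1}{m} + (1 - \frac{2}{m})(\frac{3}{4} - \frac{d}{2})} \leq 1,
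\]
since the exponent is $-\frac{1}{8}$ if $d = 3$ and $\frac{3}{2m} - \frac{1}{4}$ if $d = 2$. As $q > 2$, interpolation with the second bound in \eqref{annulus} controls $\| h \|_{L_{t}^{q} L_{x}^{m}(\Omega_{R})}$ by a negative power of $R$. Summing in $R$ proves \eqref{hom}. $\Box$

\section{The truncated energy and outline of the proof}
Until the last step of $\S 5$, let $s_{c} < s < 1$, and let $u_{0}$ be radial, lie in every $H^{j}$, and satisfy $\| u_{0} \|_{H^{s}} \leq A$. The equation is defocusing and energy-subcritical, so the solution is global, radial, and in $C^{1}(\R; H^{j})$ for every $j$; see \cite{Caz} or \cite[Chapter 3]{Tao}. Implicit constants may depend on $d, p, s, A$. They do not depend on any frequency, on the time interval, or on higher norms of $u_{0}$.

Put $\sigma = \frac{1}{2}(s_{c} + s)$, so that $\frac{1}{2} \leq s_{c} < \sigma < s$. The bootstrap hypothesis is
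\begin{equation}\label{boot}
E(u_{\leq N}(t)) \leq N^{2 - 2 \sigma}, \qquad \| u_{> N}(t) \|_{H^{\sigma}} \leq 1, \qquad 0 \leq t \leq T.
\end{equation}

\begin{theorem}\label{improve}
If $N$ is sufficiently large in terms of $d, p, s, A$, then \eqref{boot} implies that on $[0, T]$,
\begin{equation}\label{better}
E(u_{\leq N}(t)) \lesssim N^{2 - 2s}, \qquad \| u_{> N}(t) \|_{H^{\sigma}} \lesssim N^{\sigma - s}, \qquad \| u \|_{n,n} \lesssim N.
\end{equation}
\end{theorem}

\begin{corollary}\label{apriori}
$\| u \|_{L^{n}(\R \times \R^{d})} \lesssim 1$.
\end{corollary}

\noindent \emph{Proof of corollary:} The first two bounds in \eqref{better} hold at $t = 0$, by \eqref{sob} and Plancherel's theorem. Since $\sigma < s$, we can fix $N = N(d, p, s, A)$ so large that they imply \eqref{boot} with a factor $\frac{1}{2}$ to spare. By continuity in $t$, \eqref{boot} then holds for every $T$, and so does the third bound. For negative times consider $\bar{u}(-t)$. $\Box$\medskip

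The only space-time estimate for large solutions that we quote is the following.

\begin{theorem}[Interaction Morawetz estimate]\label{morawetz}
Let $b = 4$ if $d = 3$ and $b = 8$ if $d = 2$. On any time interval,
\begin{equation}
\| u \|_{4,b}^{2} \lesssim \| u_{0} \|_{2} \| u \|_{L_{t}^{\infty} \dot{H}_{x}^{1/2}}.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} See \cite{CKSTT2} for $d = 3$, and \cite{CGT} or \cite{PV} for $d = 2$. $\Box$\medskip

We now fix the exponents. For $m \leq \rho < \infty$ define $q \in (2, m]$, $\gamma$, and $\mu$ by
\begin{equation}\label{exponents}
\frac{2}{q} + \frac{p}{\rho} = 1, \qquad \gamma = \frac{2}{q} + \frac{d}{m} - \frac{d}{2}, \qquad \mu = \frac{2 - 2 \sigma}{m} + \frac{m}{\rho}.
\end{equation}
The first relation says that a product of two functions in $L_{t}^{q} L_{x}^{m}$ and $p$ functions in $L_{t}^{\rho} L_{x}^{m}$ is integrable. As $\rho \to \infty$,
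\[
2 \gamma - p \mu \longrightarrow 2 + \frac{2d}{m} - d - \frac{p(2 - 2\sigma)}{m} = \frac{2p}{m} (\sigma - s_{c}) > 0.
\]
So we may fix $\rho$, and then $\kappa > \mu$, such that
\begin{equation}\label{gap}
\delta := 2 \gamma - p \kappa > 0.
\end{equation}
Note that $0 < \kappa < \gamma < 1 + \frac{d}{m} - \frac{d}{2} \leq \frac{1}{3} < s$. In particular $d - \frac{2d}{m} < 2 - 2\gamma$, and Bernstein's inequality gives
\begin{equation}\label{bern}
\| P_{\leq N} f \|_{m} \lesssim N^{2 - 2 \gamma} \| f \|_{m'}.
\end{equation}
Finally, let $L$ be the least power of two with $L^{\kappa} \geq N^{\mu}$. Since $\mu < \kappa$, we have $L < cN$ for large $N$. From here until Theorem \ref{improve} is proved, $N$ is large, \eqref{boot} is assumed, and space-time norms are taken on $[0, T]$.

\section{Long time Strichartz estimates}
We start with the bounds that come from the potential energy and the Morawetz estimate.

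\begin{lemma}\label{low}
For $M \geq L$,
\begin{align}
\| u_{\leq M} \|_{m,m} + \| u_{\leq M} \|_{n,n} &\lesssim N + M, \label{crude} \\
\| u_{\leq M} \|_{\rho, m} + \| u_{\leq M} \|_{\infty, m} &\lesssim M^{\kappa}. \label{potential}
\end{align}
\end{lemma}

\noindent \emph{Proof:} Conservation of mass and \eqref{boot} give $\| u(t) \|_{\dot{H}^{1/2}} \lesssim N^{1/2}$. By Theorem \ref{morawetz}, $\| u \|_{4,4} \lesssim N^{1/4}$ if $d = 3$, and $\| u \|_{5,5} \leq \| u \|_{4,8}^{4/5} \| u \|_{\infty, 2}^{1/5} \lesssim N^{1/5}$ if $d = 2$. Interpolation with $\| u_{\leq M} \|_{\infty, \infty} \lesssim M^{d/2}$ proves \eqref{crude}.

Next write $u_{\leq M} = P_{\leq M} u_{\leq N} + P_{\leq M} u_{> N}$. Use the energy bound in \eqref{boot} for the first term, and \eqref{sob} with $\tau = \sigma$ for the second. This gives $\| u_{\leq M} \|_{\infty, m} \lesssim (N + M)^{(2 - 2\sigma)/m}$. By interpolation with \eqref{crude}, both norms in \eqref{potential} are $\lesssim (N + M)^{\mu} \lesssim M^{\kappa}$. $\Box$\medskip

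Let $D_{M} = F(u_{\leq M}) - F(u_{\leq M/2})$. For every $K$,
\begin{equation}\label{telescope}
F(u) = F(u_{\leq K}) + \sum_{M > K} D_{M},
\end{equation}
with convergence in $C([0, T]; L^{m'})$ because $u$ is smooth. Pointwise, $|D_{M}| \lesssim (|u_{\leq M}| + |u_{\leq M/2}|)^{p} |u_{M}|$. Place the first $p$ factors in $L_{t}^{\rho} L_{x}^{m}$ or in $L_{t}^{\infty} L_{x}^{m}$. H{\"o}lder's inequality, \eqref{potential}, and \eqref{gap} give the basic nonlinear estimate,
\begin{equation}\label{holder}
\| D_{M} \|_{q',m'} + \| D_{M} \|_{q,m'} \lesssim M^{2 \gamma - \delta} \| u_{M} \|_{q,m}, \qquad M > L.
\end{equation}

\begin{theorem}[Long time Strichartz estimate]\label{lts}
For $N$ sufficiently large and all $K \geq cN$,
\begin{equation}
S_{K} := \| u_{K} \|_{\infty, 2} + K^{\gamma} \| u_{K} \|_{q,m} \lesssim K^{-s}.
\end{equation}
\end{theorem}

\noindent \emph{Proof:} Write $F(u) = F(u_{\leq L}) + \sum_{M > L} D_{M}$. Since $(p + 1) q' \geq (p + 1) m' = m$, interpolation between the $L_{t,x}^{m}$ and $L_{t}^{\infty} L_{x}^{m}$ bounds of Lemma \ref{low} gives
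\[
\| F(u_{\leq L}) \|_{q',m'} = \| u_{\leq L} \|_{(p + 1) q', m}^{p + 1} \lesssim N^{p + 1}.
\]
By \eqref{support}, $P_{K} F(u_{\leq M}) = 0$ whenever $M \leq cK$. So for $K > L$, Theorem \ref{radial} and \eqref{holder} imply
\begin{equation}\label{recur}
S_{K} \lesssim K^{-s} + N^{p + 1} \mathbf{1}_{K < L/c} + L^{-\delta} \sum_{M > \max(L, cK)} \Big( \frac{M}{K} \Big)^{\gamma} S_{M}.
\end{equation}

The large middle term occurs only at frequencies far below $N$, so a weight removes it. Let $\nu = m / (1 - \frac{\mu}{\kappa})$, so that $(L/N)^{\nu} \lesssim N^{-m}$, and set
\[
\omega_{K} = K^{s} \min(1, K/N)^{\nu}, \qquad B = \sup_{K > L} \omega_{K} S_{K}.
\]
Here $B$ is finite, since $u$ is smooth and $T < \infty$. The weight has three properties, one for each term of \eqref{recur}:
\[
\omega_{K} \leq K^{s}, \qquad \omega_{K} \lesssim N^{1 - m} \ \text{ if } K < L/c, \qquad \omega_{K} \lesssim \Big( \frac{K}{M} \Big)^{s} \omega_{M} \ \text{ if } M > cK.
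\]
Multiply \eqref{recur} by $\omega_{K}$. As $m = p + 2$ and $s > \gamma$,
\[
B \lesssim 1 + L^{-\delta} B \, \sup_{K} \sum_{M > cK} \Big( \frac{K}{M} \Big)^{s - \gamma} \lesssim 1 + L^{-\delta} B.
\]
Since $L \to \infty$ with $N$, it follows that $B \lesssim 1$ for large $N$. Finally, $\omega_{K} \sim K^{s}$ when $K \geq cN$. $\Box$\medskip

Together with \eqref{holder}, this shows that
\begin{equation}\label{high}
\| u_{M} \|_{q,m} \lesssim M^{-s - \gamma}, \qquad \| D_{M} \|_{q',m'} + \| D_{M} \|_{q,m'} \lesssim M^{\gamma - s - \delta}, \qquad M \geq cN.
\end{equation}
Both exponents are negative, so these bounds can be summed in $M$.

\section{Energy increment and scattering}

\begin{lemma}\label{increment}
For $N$ sufficiently large,
\begin{equation}
\int_{0}^{T} \Big| \frac{d}{dt} E(u_{\leq N}(t)) \Big| \, dt \lesssim N^{2 - 2s - \delta}.
\end{equation}
\end{lemma}

\noindent \emph{Proof:} Write $P = P_{\leq N}$, $w = Pu$, and $\ell = u_{\leq cN}$. Since $i w_{t} = -\Delta w + P F(u)$,
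\[
\frac{d}{dt} E(w) = \operatorname{Re} \int (-\Delta w + F(w)) \overline{w_{t}} \, dx = \operatorname{Re} \int G \, \overline{w_{t}} \, dx, \qquad G = F(w) - P F(u).
\]
By \eqref{support}, $P F(\ell) = F(\ell)$. Hence \eqref{telescope} gives
\[
G = \sum_{cN < M \leq N} D_{M} - P \sum_{M > cN} D_{M},
\]
and $i w_{t} = z_{\mathrm{lo}} + z_{\mathrm{hi}}$, where
\[
z_{\mathrm{lo}} = -\Delta \ell + F(\ell), \qquad z_{\mathrm{hi}} = -\sum_{cN < M \leq N} \Delta u_{M} + P \sum_{M > cN} D_{M}.
\]
We pair $G$ with each of these in turn. By \eqref{high} and \eqref{bern},
\[
\| G \|_{q',m'} \lesssim N^{\gamma - s - \delta}, \qquad \| z_{\mathrm{hi}} \|_{q,m} \lesssim N^{2 - s - \gamma} + N^{2 - 2\gamma} N^{\gamma - s - \delta} \lesssim N^{2 - s - \gamma}.
\]
So $z_{\mathrm{hi}}$ contributes $O(N^{2 - 2s - \delta})$.

For the other part, \eqref{bern}, \eqref{potential}, and \eqref{gap} give
\begin{equation}\label{zlo}
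\| z_{\mathrm{lo}} \|_{\rho, m} \lesssim \big( N^{2} + N^{2 - 2\gamma} \| \ell \|_{\infty, m}^{p} \big) \| \ell \|_{\rho, m} \lesssim N^{2 + \kappa}.
\end{equation}
Also $z_{\mathrm{lo}}$ has Fourier support in $|\xi| \leq N/8$. Thus $P z_{\mathrm{lo}} = z_{\mathrm{lo}}$, and
\[
\int G \, \overline{z_{\mathrm{lo}}} \, dx = \int (F(w) - F(u)) \overline{z_{\mathrm{lo}}} \, dx = -\sum_{M > N} \int D_{M} \overline{z_{\mathrm{lo}}} \, dx.
\]
Let $F'(a) h = F_{z}(a) h + F_{\bar{z}}(a) \bar{h}$ be the differential of $F$, and let $M > N$. By \eqref{support}, $F'(u_{\leq cM}) u_{M}$ has Fourier support in $|\xi| \geq 3M/8$. It is therefore orthogonal to $z_{\mathrm{lo}}$, and we may replace $D_{M}$ by
\[
D_{M} - F'(u_{\leq cM}) u_{M} = \int_{0}^{1} \big[ F'(v_{\theta}) - F'(u_{\leq cM}) \big] u_{M} \, d\theta, \qquad v_{\theta} = u_{\leq M/2} + \theta u_{M}.
\]
The integrand is bounded by a constant times
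\[
|u_{M}| \, |v_{\theta} - u_{\leq cM}| \, (|v_{\theta}| + |u_{\leq cM}|)^{p - 1}.
\]
Since $|v_{\theta} - u_{\leq cM}| \leq \sum_{cM < K \leq M} |u_{K}|$, the first two factors are $O(M^{-s - \gamma})$ in $L_{t}^{q} L_{x}^{m}$ by \eqref{high}. The other $p - 1$ factors are $O(M^{\kappa})$ in $L_{t}^{\rho} L_{x}^{m}$ by \eqref{potential}. By H{\"o}lder's inequality and \eqref{zlo}, $z_{\mathrm{lo}}$ contributes at most a constant times
\[
\sum_{M > N} M^{-2s - 2\gamma + (p - 1) \kappa} N^{2 + \kappa} \leq N^{2} \sum_{M > N} M^{-2s - \delta} \lesssim N^{2 - 2s - \delta}. \qquad \Box
\]

\noindent \emph{Proof of Theorem \ref{improve}:} The energy bound follows from Lemma \ref{increment} and \eqref{sob} at $t = 0$. By Theorem \ref{lts},
\[
\| u_{> N}(t) \|_{H^{\sigma}} \lesssim \sum_{K > N} K^{\sigma - s} \lesssim N^{\sigma - s}.
\]
Since $q \leq m \leq n$, Bernstein's inequality gives $\| u_{K} \|_{q,n} \lesssim K^{\frac{d}{2} - \frac{d}{n} - \frac{2}{q}} S_{K}$ and $\| u_{K} \|_{\infty, n} \lesssim K^{\frac{d}{2} - \frac{d}{n}} S_{K}$. Interpolating in time, $\| u_{K} \|_{n,n} \lesssim K^{\frac{d}{2} - \frac{d + 2}{n}} S_{K} = K^{s_{c}} S_{K}$. With \eqref{crude},
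\[
\| u \|_{n,n} \lesssim N + \sum_{K > N} K^{s_{c} - s} \lesssim N. \qquad \Box
\]

\noindent \emph{Proof of Theorems \ref{main3} and \ref{main2}:} What remains is standard. Let $s > s_{c}$ be arbitrary, and first take radial data lying in every $H^{j}$, with $H^{s}$ norm at most $A$. Corollary \ref{apriori}, applied with a smaller $s$ if $s \geq 1$, gives $\| u \|_{L^{n}(\R \times \R^{d})} \lesssim 1$. Divide $\R$ into $O(1)$ intervals on which this norm is small. On compact subintervals of each, \eqref{str} and \eqref{prod1} bound the $X$ norm by the $H^{s}$ norm at any one time. Passing from one interval to the next gives the first of the estimates
\begin{equation}\label{lip}
\| u \|_{X(\R)} \lesssim 1, \qquad \| u - v \|_{X(\R)} \lesssim \| u_{0} - v_{0} \|_{H^{s}}.
\end{equation}
In the second, $v$ is another such solution. It follows in the same way from \eqref{prod2}, using $O(1)$ intervals on which $\| u \|_{Y} + \| v \|_{Y}$ is small.

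Now let $u_{0} \in H^{s}$ be any radial function. By \eqref{lip}, the solutions with data $P_{\leq M} u_{0}$ converge in $X(\R)$ as $M \to \infty$. The limit $u$ lies in $C(\R; H^{s})$ and satisfies \eqref{duhamel}, by \eqref{prod2}. The estimates \eqref{lip} pass to such limits. Since $\Ds F(u) \in L^{r'}(\R \times \R^{d})$, \eqref{str} shows that
\[
u_{\pm} = \lim_{t \to \pm \infty} e^{-it \Delta} u(t) = u_{0} - i \int_{0}^{\pm \infty} e^{-it \Delta} F(u(t)) \, dt
\]
exist in $H^{s}$. By \eqref{prod2} and \eqref{lip}, they are Lipschitz in $u_{0}$ on bounded sets.

Finally, since $2 < r < n$, every solution lies in $L_{t,x}^{r}$ on compact time intervals. If two solutions $u, v$ agree at $t_{0}$, then on an interval around $t_{0}$, \eqref{str} gives
\[
\| u - v \|_{r,r} \lesssim (\| u \|_{n,n} + \| v \|_{n,n})^{p} \| u - v \|_{r,r}.
\]
If the interval is short, this forces $u = v$ there. Uniqueness follows. $\Box$

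\begin{thebibliography}{99}

\bibitem{B} J. Bourgain. Scattering in the energy space and below for 3D NLS. \emph{J. Anal. Math.} 75 (1998), 267--297.

\bibitem{Caz} T. Cazenave. \emph{Semilinear Schr{\"o}dinger Equations}. Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CW} T. Cazenave and F. Weissler. The Cauchy problem for the critical nonlinear Schr{\"o}dinger equation in $H^{s}$. \emph{Nonlinear Anal.} 14 (1990), 807--836.

\bibitem{CK} M. Christ and A. Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{CGT} J. Colliander, M. Grillakis, and N. Tzirakis. Tensor products and correlation estimates with applications to nonlinear Schr{\"o}dinger equations. \emph{Comm. Pure Appl. Math.} 62 (2009), 920--968.

\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Almost conservation laws and global rough solutions to a nonlinear Schr{\"o}dinger equation. \emph{Math. Res. Lett.} 9 (2002), 659--682.

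\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Global existence and scattering for rough solutions of a nonlinear Schr{\"o}dinger equation on $\R^{3}$. \emph{Comm. Pure Appl. Math.} 57 (2004), 987--1014.

\bibitem{D2} B. Dodson. Global well-posedness and scattering for the defocusing, $L^{2}$-critical nonlinear Schr{\"o}dinger equation when $d \geq 3$. \emph{J. Amer. Math. Soc.} 25 (2012), 429--463.

\bibitem{D1} B. Dodson. Global well-posedness and scattering for the defocusing, cubic nonlinear Schr{\"o}dinger equation when $n = 3$ via a linear-nonlinear decomposition. \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 1905--1926.

\bibitem{D} B. Dodson. Global well-posedness and scattering for nonlinear Schr{\"o}dinger equations with algebraic nonlinearity when $d = 2, 3$ and $u_{0}$ is radial. \emph{Camb. J. Math.} 7 (2019), 283--318. arXiv:1405.0218.

\bibitem{GO} L. Grafakos and S. Oh. The Kato-Ponce inequality. \emph{Comm. Partial Differential Equations} 39 (2014), 1128--1157.

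\bibitem{GW} Z. Guo and Y. Wang. Improved Strichartz estimates for a class of dispersive equations in the radial case and their applications to nonlinear Schr{\"o}dinger and wave equations. \emph{J. Anal. Math.} 124 (2014), 1--38. arXiv:1007.4299.

\bibitem{GK} S. Gustafson and E. Koo. Global well-posedness for 2D radial Schr{\"o}dinger maps into the sphere. arXiv:1105.5659, 2011.

\bibitem{KTV} R. Killip, T. Tao, and M. Visan. The cubic nonlinear Schr{\"o}dinger equation in two dimensions with radial data. \emph{J. Eur. Math. Soc.} 11 (2009), 1203--1258.

\bibitem{Meyer} Y. Meyer. Remarques sur un th{\'e}or{\`e}me de J.-M. Bony. \emph{Rend. Circ. Mat. Palermo} (2), Suppl. 1 (1981), 1--20.

\bibitem{PV} F. Planchon and L. Vega. Bilinear virial identities and applications. \emph{Ann. Sci. {\'E}c. Norm. Sup{\'e}r.} 42 (2009), 261--290.

\bibitem{Shao} S. Shao. Sharp linear and bilinear restriction estimates for paraboloids in the cylindrically symmetric case. \emph{Rev. Mat. Iberoam.} 25 (2009), 1127--1168.

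\bibitem{Stein} E. M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{Su} Q. Su. Global well-posedness and scattering for defocusing, cubic NLS in $\R^{3}$. \emph{Math. Res. Lett.} 19 (2012), 431--451.

\bibitem{SZ} Q. Su and Z. Zhao. Global well-posedness and scattering for the three-dimensional defocusing cubic Schr{\"o}dinger equation in $H^{s}$, $s > \frac{1}{2}$. arXiv:2609.24830, 2026.

\bibitem{TaoWM} T. Tao. Global regularity of wave maps I. Small critical Sobolev norm in high dimension. \emph{Internat. Math. Res. Notices} (2001), 299--328.

\bibitem{Tao} T. Tao. \emph{Nonlinear Dispersive Equations: Local and Global Analysis}. CBMS 106, Amer. Math. Soc., 2006.

\bibitem{W} J. Wang. Global well-posedness and scattering for defocusing nonlinear Schr{\"o}dinger equations on $\R^{2}$ at almost critical regularity. arXiv:2612.17276, 2026.

\end{thebibliography}

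\end{document}
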